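\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title[Section functions that are roots of polynomials]
{Section functions that are roots of polynomials characterize ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A20, 44A12; Secondary 14P10}
\keywords{Parallel section function, polynomial integrability, ellipsoids, semialgebraic sets}

\begin{abstract}
The parallel section functions of an ellipsoid are square roots of polynomials. Agranovsky conjectured that ellipsoids are the only smooth convex bodies whose section functions are roots of polynomials. We prove this in every dimension $n\ge2$. Neither smoothness nor convexity is needed, and it is enough to impose the condition on a set of directions of positive measure.
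\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n\ge 2$, and $K$ is a bounded measurable subset of $\R^n$ of positive volume $|K|$. For $\xi\in S^{n-1}$, the $(n-1)$-dimensional volumes of the slices of $K$ orthogonal to $\xi$ form the {\it parallel section function}
$$A_{K,\xi}(t)=V_{n-1}\big(\{x\in K:\langle x,\xi\rangle=t\}\big).$$

For the unit ball this function equals $\kappa_{n-1}(1-t^2)^{(n-1)/2}$ on $[-1,1]$, where $\kappa_j$ is the volume of the unit ball in $\R^j$. Hence the section functions of an ellipsoid are, on their supports, polynomials when $n$ is odd and square roots of polynomials when $n$ is even. Bodies with polynomial section functions are called {\it polynomially integrable}. By the work of Agranovsky \cite{A1} and of Koldobsky, Merkurjev and Yaskin \cite{KMY}, a smooth body of this kind is an ellipsoid of odd dimension. Yaskin \cite{Y} removed the smoothness assumption for convex bodies. Later Agranovsky \cite{A2} proposed a characterization that does not depend on the parity of $n$; see also \cite[Section 6]{ABKVY}.

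\begin{conjecture}
Let $K\subset\R^n$ be a convex body with smooth boundary, and let $m$ be a positive integer. If $A_{K,\xi}^m$ is a polynomial on its support for every $\xi$, then $K$ is an ellipsoid.
\end{conjecture}

Such questions descend from Newton's lemma on ovals and from Arnold's problems \cite[1987-14, 1988-13, 1990-27]{Ar} on bodies for which the volume cut off by a hyperplane is an algebraic function of the hyperplane. Vassiliev \cite{V} showed that no smooth body of even dimension has this property. Shan \cite{Sh} recently proved that among smooth convex bodies of odd dimension only ellipsoids have it. The same conclusion is obtained in \cite{Sh}, again for odd $n$, when the boundary is smooth and semialgebraic and $A_{K,\xi}(t)$ is jointly algebraic in $\xi$ and $t$. In even dimensions algebraicity of the section function does not characterize ellipsoids, as an example in Section 4 shows.

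Two cases of the conjecture were known for even $n$. Agranovsky \cite{A2} proved it for planar domains bounded by algebraic curves. Agranovsky, Koldobsky, Ryabogin and Yaskin \cite{AKRY} treated smooth convex bodies for which $A_{K,\xi}$ is a polynomial times the square root of a quadratic polynomial. This assumption excludes branch points other than the two ends of the support, and such branch points are the main difficulty. To our knowledge the conjecture has remained open in every even dimension, and for even $n\ge4$ even for bodies with algebraic boundary.

Let us describe our results. We call $A_{K,\xi}$ {\it radical} if there are a positive integer $m$ and a rational function $P$ such that
\begin{equation}\label{rad}
A_{K,\xi}(t)^m=P(t)\quad\mbox{for almost every $t$ with }A_{K,\xi}(t)\ne0 .
\end{equation}
Both $m$ and $P$ may depend on $\xi$ in an arbitrary way. We prove that {\it if $A_{K,\xi}$ is radical for a set of directions of positive measure, then $K$ is an ellipsoid up to a null set} (Theorem \ref{main}). This settles the conjecture in all dimensions. It also extends the characterization of polynomially integrable bodies to arbitrary bounded measurable sets.

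The proof has two main steps. The first, as in \cite{Y}, is to test the hypothesis against polynomials instead of differentiating the body. Yaskin continues the integrals $\int_0^\infty t^{-1-q}A_{K,\xi}(t)\,dt$ to integer values of $q$ and pairs them with spherical harmonics. This yields algebraic identities for the boundary with no regularity assumed. Our test functions are the powers of $\langle x,\xi\rangle$, that is, we work with the moments of $A_{K,\xi}$, as in \cite{A1} and \cite{Bo}. Combined with Bernstein's dimension count \cite{Be}, they show that every set with piecewise algebraic section functions is semialgebraic (Theorem \ref{semi}).

The second step is a growth bound, which resembles one visible in the identity
$$\int_{S^{n-1}}A_{K,\xi}(t)\,d\xi=\kappa_{n-1}\int_{S^{n-1}}\big(\rho_K^2(\theta)-t^2\big)^{(n-1)/2}\,d\theta ,$$
proved in \cite{Y} for small $|t|$, where $\rho_K$ is the radial function of a convex body $K$. The right-hand side continues to non-real $t$ and grows like $|t|^{n-1}$. We show that for a semialgebraic set this bound holds in almost every single direction (Theorem \ref{growth}). The proof follows Nilsson's method of integrating one variable at a time \cite{N}, keeping track of the exact exponent. The bound gives $\deg P\le m(n-1)$ in \eqref{rad}. The zeros of $P$ at the two ends of the support use up this degree, so there are no other branch points. This last comparison is modelled on \cite{A1} and \cite{A2}.

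\section{Definitions and auxiliary facts}

A set is {\it non-null} if it is not contained in a set of measure zero. For any nonzero $\xi\in\R^n$, let $A_{K,\xi}$ be the density of the image of Lebesgue measure on $K$ under $x\mapsto\langle x,\xi\rangle$. For unit vectors this agrees with the previous definition, and rescaling $\xi$ only rescales $t$ and $A_{K,\xi}$. We call $A_{K,\xi}$ {\it piecewise algebraic} if finitely many points cut $\R$ into intervals, on each of which it agrees almost everywhere with a real-analytic algebraic function of $t$.

Let $\Bbbk$ be a countable subfield of $\R$. A vector is {\it generic over} $\Bbbk$ if its coordinates are algebraically independent over $\Bbbk$. The other vectors lie in countably many algebraic hypersurfaces, so almost every direction contains a generic vector.

To a compactly supported distribution $g$ on $\R^n$ we attach the formal series
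$$\cC_g(\xi,t)=\sum_{k=0}^\infty \big\langle g,\langle x,\xi\rangle^k\big\rangle\, t^{-k-1}.$$
Its coefficients are polynomials in $\xi$, and it is homogeneous of degree $-1$ in $(\xi,t)$. It determines $g$, because polynomials are dense in $C^\infty(\R^n)$. Comparing coefficients gives
\begin{equation}\label{rules}
\cC_{\partial_i g}=\xi_i\,\partial_t\cC_g,\qquad \partial_t\,\cC_{x_ig}=-\partial_{\xi_i}\cC_g .
\end{equation}

We identify $\C^d$ with $\R^{2d}$ and use the following properties of semialgebraic sets; see \cite{BCR}.
\begin{itemize}
\item[(S1)] A semialgebraic set is a finite disjoint union of semialgebraic sets homeomorphic to open cubes.
\item[(S2)] (Hardt's theorem.) Let $Y\subset X\subset T\times\C$ be semialgebraic. Then $T$ is a finite union of semialgebraic sets, over each of which the pair $(X,Y)$ is trivialized by a fibre-preserving semialgebraic homeomorphism.
\item[(S3)] If $\eta:T\times[0,1]\to\C$ is continuous and semialgebraic, then the real and imaginary parts of $\eta(z,\cdot)$ are piecewise monotone, with a number of pieces bounded independently of $z$. In particular, the length of $\eta(z,\cdot)$ is at most $C\max_s|\eta(z,s)|$, with $C$ independent of $z$.
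\end{itemize}

Let $\psi$ be a nonzero real polynomial in $d$ variables. Put $U=\{x\in\C^d:\psi(x)\ne0\}$, and let $\pi:\widetilde U\to U$ be the universal covering. A holomorphic function $F$ on $\widetilde U$ has {\it order} $k$ if
\begin{equation}\label{order}
\sup_{z\in T}\frac{|F(\varphi(z))|}{(1+|\pi\varphi(z)|)^k}<\infty
\end{equation}
for every semialgebraic set $T$ and every continuous map $\varphi:T\to\widetilde U$ such that $\pi\varphi$ is semialgebraic. A function on $\R^d\cap U$ has {\it order $k$ with respect to} $\psi$ if near each point it coincides with a branch of such an $F$. Note that \eqref{order} controls $F$ near the zeros of $\psi$ as well as at infinity.

Four more standard facts will be needed.
\begin{itemize}
\item[(F1)] The first algebraic de Rham cohomology space of a smooth affine complex curve is finite-dimensional \cite{Gr}.
\item[(F2)] If $Q$ is a linear differential operator with smooth coefficients and $Qu=0$, then the principal symbol of $Q$ vanishes on the wave front set of the distribution $u$ \cite[Theorem 8.3.1]{H}.
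\item[(F3)] If $E$ is a measurable subset of an interval $J$ and $\int_E\int_{J\setminus E}|s-t|^{-2}\,ds\,dt$ is finite, then $E$ or $J\setminus E$ is a null set \cite{Br}.
\item[(F4)] (Alexandrov's theorem.) A convex function on $\R^n$ has a second order Taylor expansion at almost every point; see \cite{Sch}.
\end{itemize}

\section{Main Results}

\begin{lemma}\label{ell}
The section functions of an ellipsoid have the form
\begin{equation}\label{beta}
c\,\big((t-a)(b-t)\big)_+^{(n-1)/2},
\end{equation}
where $c>0$ and $a<b$ depend on $\xi$. Conversely, if $A_{K,\xi}$ has this form for a non-null set of directions, then $K$ is an ellipsoid up to a null set.
\end{lemma}

\begin{proof}
The first claim follows from the case of the ball by an affine change of variables. A probability density of the form \eqref{beta} has mean $(a+b)/2$ and variance $(b-a)^2/(4(n+2))$, so these two numbers determine it. Let $E$ be the ellipsoid with the same centroid and covariance matrix as $K$, and put $g=\chi_K/|K|-\chi_E/|E|$. For the given directions we have $A_{K,\xi}/|K|=A_{E,\xi}/|E|$. The coefficients of $\cC_g$ are therefore homogeneous polynomials that vanish on a non-null set. Hence $\cC_g=0$, and $g=0$ almost everywhere.
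\end{proof}

\begin{theorem}\label{semi}
Suppose that $A_{K,\xi}$ is piecewise algebraic for a non-null set of directions. Then there is a nonzero real polynomial $\psi$ such that $K$ coincides, up to a null set, with a union of connected components of $\{x\in\R^n:\psi(x)\ne0\}$.
\end{theorem}

\begin{proof}
Let $\Bbbk$ be the field generated by the moments $\int_Kx^\alpha dx$, and put $\cC=\cC_{\chi_K}$. This series lies in the field $\Bbbk(\xi)((t^{-1}))$, which contains $\Bbbk(\xi,t)$.

\smallskip
{\it Step 1. The partial derivatives of $\cC$ span a finite-dimensional space over $\Bbbk(\xi,t)$.}

Choose $\zeta$ generic over $\Bbbk$ such that $A=A_{K,\zeta}$ is piecewise algebraic. The substitution $\xi=\zeta$ identifies $\Bbbk(\xi)$ with a subfield of $\C$. Extend the derivations $\partial_{\xi_i}$ of this subfield to derivations $D_i$ of $\C$, which is possible in characteristic zero. Let $D_i$ act coefficientwise on the algebraically closed field of Puiseux series
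$$\cL=\bigcup_{e\ge1}\C((t^{-1/e})).$$
Then $D_i$ commutes with $\partial_t$, which we also denote by a prime. Put
$$u=\cC(\zeta,t)=\sum_{k=0}^\infty t^{-k-1}\int_\R s^kA(s)\,ds\in\cL .$$

Let $\cF\subset\cL$ be the splitting field over $\C(t)$ of the minimal polynomials of the pieces of $A$. Let $y_1,\dots,y_r$ be a basis of the $\C$-linear span of their roots. The Wronskian of the $y_j$ is nonzero, so there is a unique monic linear differential operator $L$ of order $r$ over $\cF$ that annihilates them. Its coefficients are invariant under the Galois group, and thus belong to $\C(t)$.

The operator $L$ annihilates every piece of $A$. Once its denominators are cleared, it maps $A$ to a distribution with finite support. So there is a polynomial $q\ne0$ such that $qL$ has polynomial coefficients and $qLA=0$ in the sense of distributions on $\R$. For a compactly supported distribution $\mu$ on $\R$, the series $u_\mu=\sum_k\langle\mu,s^k\rangle t^{-k-1}$ satisfies $u_{\mu'}=u_\mu'$ and $u_{s\mu}=tu_\mu-\langle\mu,1\rangle$. Therefore $qLu$ is a polynomial, and $Lu\in\C(t)$.

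We now use variation of constants. Define $I_1,\dots,I_r\in\cL$ by
$$\sum_{j=1}^r y_j^{(i)}I_j=u^{(i)},\qquad 0\le i\le r-1 .$$
Differentiating, we see that $\sum_jy_j^{(i)}I_j'$ equals $0$ for $i<r-1$ and $Lu$ for $i=r-1$. Hence all $I_j'$ lie in $\cF$.

Write $\cF=\C(t)(w)$, where the minimal polynomial $\Phi$ of $w$ is monic with coefficients in $\C[t]$. Choose a nonzero multiple $\Delta\in\C[t]$ of the discriminant of $\Phi$ such that the ring
$$\cO=\C[t,1/\Delta][w]$$
contains all $I_j'$. The element $\partial_w\Phi(t,w)$ is invertible in $\cO$. Applying $\partial_t$ and $D_i$ to the equation $\Phi(t,w)=0$ shows that these derivations preserve $\cO$, and so also $\cF$. Moreover, $\cO$ is the coordinate ring of a smooth affine curve whose regular $1$-forms are $\cO\,dt$. By (F1), $\cO/\partial_t\cO$ has finite dimension over $\C$.

Consider the space $\cI=\{I\in\cL: I'\in\cO\}$. It is stable under $\partial_t$ and all $D_i$. Differentiation embeds $\cI/\cO$ in $\cO/\partial_t\cO$. Thus the $\cF$-linear span of $\cI$ has finite dimension over $\C(t)$. This span is stable under $\partial_t$ and all $D_i$, and it contains $u=\sum_jy_jI_j$. So it contains every partial derivative of $\cC$, evaluated at $\xi=\zeta$.

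These derivatives are series with coefficients in $\Bbbk(\zeta)$. Any linear relation among them over $\C[t]$ gives one over $\Bbbk(\zeta)[t]$, by expanding its coefficients in a basis of $\C$ over $\Bbbk(\zeta)$. This completes Step 1.

\smallskip
{\it Step 2. For every $i$ there is a nonzero operator $Q_i=\sum_jp_{ij}(x)\,\partial_i^j$, with real polynomial coefficients, such that $Q_i\chi_K=0$.}

Choose a basis $e_1=\cC,e_2,\dots,e_l$ of the space from Step 1 among the partial derivatives of $\cC$. All $e_\nu$ are homogeneous in $(\xi,t)$. Hence the coordinates of a homogeneous element in this basis are homogeneous rational functions. Let $H\in\Bbbk[\xi,t]$ be a homogeneous common denominator for the coordinates of the first order derivatives of all $e_\nu$.

Fix a large $N$, and let $|\alpha|+j\le N$. By \eqref{rules},
\begin{equation}\label{count}
\partial_t^N\,\cC_{x^\alpha\partial_i^j\chi_K}=(-1)^{|\alpha|}\,\partial_t^{N-|\alpha|}\,\partial_\xi^\alpha\big(\xi_i^j\,\partial_t^j\,\cC\big).
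\end{equation}
The right-hand side involves at most $2N$ differentiations, so it equals $H^{-2N}\sum_\nu R_\nu e_\nu$ with $R_\nu\in\Bbbk[\xi,t]$. The left-hand side is homogeneous of degree $-1-N$. Consequently $R_\nu$ is homogeneous of degree $2N\deg H-1-N-\deg e_\nu$, which is $O(N)$ and does not depend on $\alpha$ and $j$.

Since there are $n+1$ variables, all the series \eqref{count} lie in one $\Bbbk$-vector space of dimension $O(N^n)$. The number of pairs $(\alpha,j)$ is $\binom{N+n+1}{n+1}$. For large $N$ we obtain a nontrivial linear relation, that is, an operator $Q_i\ne0$ with $\partial_t^N\cC_{Q_i\chi_K}=0$. Only negative powers of $t$ occur in $\cC_{Q_i\chi_K}$, so this series vanishes, and $Q_i\chi_K=0$.

\smallskip
{\it Step 3.} Let $\psi$ be the product of the leading coefficients of $Q_1,\dots,Q_n$. At a point where $\psi\ne0$, the principal symbol of $Q_i$ is a nonzero multiple of a power of $\xi_i$. These symbols have no common zero $\xi\ne0$. By (F2), on the set $\{\psi\ne0\}$ the function $\chi_K$ agrees almost everywhere with a smooth function. That function takes only the values $0$ and $1$, so it is constant on each component.
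\end{proof}

Next we estimate the analytic continuation of the section function. The following lemma shows that each integration raises the order by one.

\begin{lemma}\label{int}
Let $\psi(x,y)$ be a nonzero real polynomial on $\C^d\times\C$ whose degree in $y$ equals its total degree $p$. Let $\psi_*(x)$ be a nonzero real polynomial such that $\psi(x,\cdot)$ has $p$ distinct roots whenever $\psi_*(x)\ne0$. Suppose that $f(x,y)$ has order $k$ with respect to $\psi$ and vanishes outside a bounded subset of $\R^{d+1}$. Then $\int_\R f(x,y)\,dy$ has order $k+1$ with respect to $\psi_*$.
\end{lemma}

\begin{proof}
Let $U=\{\psi\ne0\}\subset\C^{d+1}$ and $U_*=\{\psi_*\ne0\}\subset\C^d$. Denote by $Z_x$ the set of roots of $\psi(x,\cdot)$. Locally on $U_*$ the roots are holomorphic semialgebraic functions $y_j(x)$. By the assumption on the degree, there is an $R$ such that $Z_x$ lies in the interior of the disc
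$$B_x=\{y\in\C:|y|\le R(1+|x|)\}.$$

Fix a real point $x^0\in U_*$. For real $x$ near $x^0$, the function $f(x,\cdot)$ is analytic away from the real roots, so it vanishes on the unbounded components of their complement. Thus our integral is a finite sum of terms
$$G(x)=\int_{y_1(x)}^{y_2(x)}f(x,y)\,dy,$$
where $y_1<y_2$ are consecutive real roots. It suffices to treat one such term. Let $F$ be the function of order $k$ on $\widetilde U$ that continues $f$ from the strip between $y_1$ and $y_2$.

\smallskip
{\it Contours.} By a contour over $x\in U_*$ we mean a continuous semialgebraic path $\eta:[0,1]\to\C$ with $\eta^{-1}(Z_x)=\{0,1\}$, together with a lift to $\widetilde U$ of the path $(x,\eta(s))$, $0<s<1$. By \eqref{order}, $F$ is bounded along a contour, so $\int_\eta F\,dy$ converges.

Take a small disc containing just one root, and puncture it at that root. By \eqref{order}, $F(x,\cdot)$ is bounded on every sector of finite opening in the universal covering of the punctured disc. A semialgebraic path that issues from the root starts in such a sector. By Cauchy's theorem, the integral along such a path inside the disc depends only on its endpoint in the covering.

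Given a contour $\eta$ over $x^1$, choose such discs around $\eta(0)$ and $\eta(1)$, and choose $\sigma>0$ so that $\eta([0,\sigma])$ and $\eta([1-\sigma,1])$ lie in them. For $x$ near $x^1$, replace these two end pieces by the straight segments that join $\eta(\sigma)$ and $\eta(1-\sigma)$ to the points of $Z_x$ in the discs. Let $G_\eta(x)$ be the integral of $F\,dy$ along the resulting contour over $x$. The segments form a semialgebraic family, so $F$ is uniformly bounded on them. For a fixed value of the parameter on the contour, the integrand is holomorphic in $x$. Hence $G_\eta$ is holomorphic near $x^1$. By the previous paragraph, its germ does not depend on the choices made, and $G_\eta(x^1)=\int_\eta F\,dy$.

Suppose that contours $\eta_z$ over points $x(z)$, together with their lifts, depend continuously on a parameter $z$. For $z$ near a given $z_1$ one can use the same discs and the same $\sigma$, and the middle parts of $\eta_z$ and $\eta_{z_1}$ are uniformly close. Cauchy's theorem gives $G_{\eta_z}=G_{\eta_{z_1}}$ near $x(z)$. We have shown that
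\begin{equation}\label{family}
\mbox{along a continuous family of contours, the germs $G_\eta$ continue one another.}
\end{equation}
The germ of $G$ at $x^0$ is $G_\eta$ for the segment $\eta=[y_1(x^0),y_2(x^0)]$.

\smallskip
{\it Continuation.} Let $x^1\in U_*$, and let $2\varepsilon$ be smaller than the distances between the points of $Z_{x^1}$. For $x$ in a small ball around $x^1$, the map
$$y\mapsto y+\sum_{j=1}^p\Big(1-\frac{|y-y_j(x^1)|}{\varepsilon}\Big)_+\big(y_j(x)-y_j(x^1)\big)$$
is the identity plus a contraction. It is a semialgebraic homeomorphism of $\C$ that takes $Z_{x^1}$ onto $Z_x$ and depends continuously on $x$. Therefore any contour over a point of the ball belongs to a continuous family of contours over the whole ball. By \eqref{family}, $G$ continues along every path in $U_*$. We obtain a holomorphic function $G$ on $\widetilde U_*$, every germ of which has the form $G_\eta$. Retracting the plane radially onto $B_x$ and using \eqref{family} again, we may take $\eta$ to lie in $B_x$.

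\smallskip
{\it Growth.} Let $T$ be semialgebraic, and let $\varphi:T\to\widetilde U_*$ be a continuous map whose projection $x(z)$ to $U_*$ is semialgebraic. We have to prove that $|G(\varphi(z))|\le C(1+|x(z)|)^{k+1}$. We are free to split $T$ into finitely many semialgebraic parts. By (S2) and (S1), we may assume that $T$ is contractible and that the family of pairs $(B_{x(z)},Z_{x(z)})$ is semialgebraically trivial over $T$.

Pick $z_1\in T$ and a contour in $B_{x(z_1)}$ that represents the germ of $G$ at $\varphi(z_1)$. The trivialization spreads it to a continuous semialgebraic map $\eta:T\times[0,1]\to\C$ with $\eta(z,s)\in B_{x(z)}$. The set $T\times(0,1)$ is simply connected, so the lift at $z_1$ extends to a lift of the map $(z,s)\mapsto(x(z),\eta(z,s))$. By \eqref{family},
$$G(\varphi(z))=\int_{\eta(z,\cdot)}F\,dy,\qquad z\in T .$$
By \eqref{order}, applied to this lift, the integrand is at most $C(1+|x(z)|)^k$ in absolute value. By (S3), the length of the contour is at most $C(1+|x(z)|)$. The estimate follows.
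\end{proof}

\begin{theorem}\label{growth}
Let $\psi$ be a nonzero real polynomial, and let $K$ be a bounded union of connected components of $\{x\in\R^n:\psi(x)\ne0\}$. Then, for almost every direction $\xi$, the function $A_{K,\xi}$ agrees almost everywhere with a function of order $n-1$ with respect to some nonzero polynomial in $t$.

For such $\xi$, if $A_{K,\xi}^m$ agrees almost everywhere on some interval with a rational function $P$, then $P$ is a polynomial of degree at most $m(n-1)$.
\end{theorem}

\begin{proof}
We may assume that $\psi$ is square-free. Let $\Bbbk$ be the field generated by its coefficients, and let $\xi$ be generic over $\Bbbk$. Complete $\xi$, as the first row, to a real $n\times n$ matrix $M$ whose entries are algebraically independent over $\Bbbk$. The entries of $M^{-1}$ generate the same field, so they are algebraically independent too. Let $v_1,\dots,v_n$ be the columns of $M^{-1}$, and use the coordinates given by $x=\sum_jx_jv_j$. Then $x_1=\langle x,\xi\rangle$.

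We construct nonzero square-free polynomials $\psi_n=\psi,\psi_{n-1},\dots,\psi_1$ on $\R^n$. The polynomial $\psi_j$ will be invariant under translations along $v_{j+1},\dots,v_n$, and its coefficients in the standard basis will lie in $\Bbbk(v_{j+1},\dots,v_n)$. Suppose that $\psi_j$ is given. Since $v_j$ is generic over this field, the top homogeneous part of $\psi_j$ does not vanish at $v_j$. So the degree of $\psi_j$ in $x_j$ equals its total degree. As $\psi_j$ is square-free, the discriminant of $s\mapsto\psi_j(x+sv_j)$ is a nonzero polynomial in $x$; we take it to be $1$ if $\psi_j$ is constant. Let $\psi_{j-1}$ be its square-free part. It has the required properties.

Thus $\psi_j$ is a polynomial in $x_1,\dots,x_j$, and the pair $\psi_j,\psi_{j-1}$ satisfies the assumptions of Lemma \ref{int}. Put $f_n=\chi_K$ and
$$f_{j-1}(x_1,\dots,x_{j-1})=\int_\R f_j(x_1,\dots,x_j)\,dx_j .$$
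The function $f_n$ is locally constant where $\psi_n\ne0$, so it has order $0$. By Lemma \ref{int}, $f_j$ has order $n-j$ with respect to $\psi_j$. Since $A_{K,\xi}=|\det M|^{-1}f_1$ almost everywhere, the first claim is proved.

Now let $A_{K,\xi}^m=P$ on an interval, and let $F$ be the continuation of $A_{K,\xi}$ from a subinterval free of zeros of $\psi_1$. Every branch of $F$ satisfies $F^m=P$. Remove from $\C$ the downward vertical half-lines that start at the zeros of $\psi_1$. What remains is a dense, simply connected, semialgebraic set $T$. Applying \eqref{order} to a lift of $T$, we get $|P(t)|\le C(1+|t|)^{m(n-1)}$ on $T$. So $P$ has no poles, and its degree is at most $m(n-1)$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$, and let $K\subset\R^n$ be a bounded measurable set of positive volume. If $A_{K,\xi}$ is radical for a non-null set of directions $\xi$, then $K$ coincides with an ellipsoid up to a null set.
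\end{theorem}

\begin{proof}
Let $\Omega\subset S^{n-1}$ be the given set of directions. We will discard null subsets of $\Omega$ several times. For $\xi\in\Omega$ write $A=A_{K,\xi}$, and let $m$ and $P$ be as in \eqref{rad}. Note that $P$ is real and nonzero.

We first show that $A$ is piecewise algebraic. The Fourier transform of $A$ is $\lambda\mapsto\widehat{\chi_K}(\lambda\xi)$. This function is bounded, and by Plancherel's theorem
$$\int_{S^{n-1}}\int_\R|\widehat{\chi_K}(\lambda\xi)|^2\,|\lambda|^{n-1}\,d\lambda\,d\xi<\infty .$$
Since $n\ge2$, it follows that $A$ belongs to the Sobolev space $H^{1/2}(\R)$ for almost every $\xi$. For such $\xi$,
\begin{equation}\label{sob}
\int_\R\int_\R\frac{|A(s)-A(t)|^2}{|s-t|^2}\,ds\,dt<\infty .
\end{equation}
Let $J$ be a compact interval on which $P$ is finite and positive, and let $E=\{t\in J:A(t)>0\}$. By \eqref{rad}, $A$ is essentially bounded away from zero on $E$. By \eqref{sob} and (F3), either $E$ or $J\setminus E$ is null. Also, $A=0$ almost everywhere on $\{P<0\}$. Thus the real zeros and poles of $P$ cut $\R$ into finitely many intervals, and on each of them
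\begin{equation}\label{dich}
\mbox{either $A=0$ almost everywhere, or $A=P^{1/m}$ almost everywhere.}
\end{equation}

Theorem \ref{semi} now applies. After changing $K$ by a null set, we may use Theorem \ref{growth}. Hence, for almost every $\xi\in\Omega$,
\begin{equation}\label{deg}
\mbox{$P$ is a polynomial and } \deg P\le m(n-1).
\end{equation}

Next we find the zeros of $P$. Let $S$ be the support of the measure $\chi_K\,dx$, and let $h(\xi)=\max_{x\in S}\langle x,\xi\rangle$. The smallest interval that supports $A$ is $[a,b]$, where $a=-h(-\xi)$ and $b=h(\xi)$. The function $h$ is convex, positively homogeneous and Lipschitz. By (F4), for almost every $\xi$ there are $x_0\in\R^n$ and $C>0$ such that
$$h(\xi+v)\le h(\xi)+\langle x_0,v\rangle+C|v|^2\qquad\mbox{for all }v\in\R^n .$$
If $x\in S$ and $\langle x,\xi\rangle=t$, this gives $\langle x-x_0,v\rangle\le b-t+C|v|^2$. Taking $v=(x-x_0)/(2C)$, we obtain $|x-x_0|^2\le4C(b-t)$. Therefore
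$$A(t)\le C'(b-t)^{(n-1)/2}\qquad\mbox{for almost every }t<b .$$
By \eqref{dich}, $A=P^{1/m}$ on an interval with right endpoint $b$. So $P$ vanishes at $b$ to order at least $m(n-1)/2$. The same argument for $-\xi$ shows that $P$ vanishes at $a$ to order at least $m(n-1)/2$.

In view of \eqref{deg}, both orders equal $m(n-1)/2$, and $P$ has no other zeros in $\C$. In particular, \eqref{dich} applies to the whole interval $(a,b)$, and $A$ has the form \eqref{beta}. This holds for almost every $\xi\in\Omega$, and Lemma \ref{ell} completes the proof.
\end{proof}

Theorem \ref{main} also covers sections of lower dimension. The case $k=1$ below was proved in \cite{A2} for bodies with smooth algebraic boundary.

\begin{corollary}
Let $K\subset\R^n$ be a convex body with the origin in its interior, and let $1\le k\le n-1$. Suppose that for every $k$-dimensional subspace $H$ and every unit vector $\xi\perp H$, some power of the function $t\mapsto V_k(K\cap(H+t\xi))$ is rational in the interior of its support. Then $K$ is an ellipsoid.
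\end{corollary}

\begin{proof}
By Theorem \ref{main}, the section of $K$ by any $(k+1)$-dimensional subspace is an ellipsoid. A convex body is an ellipsoid if all its sections of a fixed dimension, at least two, through a fixed interior point are ellipsoids \cite[\S16]{Bu}.
\end{proof}

\section{Final remarks}

It is essential in \eqref{rad} that one function $P$ serves on the whole support, since the section functions of a polytope are piecewise polynomial.

In even dimensions the word ``radical'' in Theorem \ref{main} cannot be replaced by ``algebraic'', even for smooth convex bodies. Let $\phi(y)=(1-y^2)(1+y/4)$, and put
$$K=\{(x,y)\in\R^{n-1}\times[-1,1]:\ |x|^2\le \phi(y)\}.$$
The function $\phi$ is concave on $[-1,1]$ and has simple zeros at $\pm1$. So $K$ is a convex body with real-analytic boundary, and it is not an ellipsoid. For a unit vector $\xi=(\xi',\xi_n)$ with $\xi'\ne0$, Fubini's theorem gives
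$$A_{K,\xi}(t)=\frac{\kappa_{n-2}}{|\xi'|}\int_{y_1}^{y_2}\Big(\phi(y)-\frac{(t-\xi_ny)^2}{|\xi'|^2}\Big)^{(n-2)/2}dy ,$$
where $y_1<y_2$ are the roots in $[-1,1]$ of the cubic in parentheses. For even $n$ the integrand is a polynomial. Thus $A_{K,\xi}$ is a polynomial in $t$, $y_1$ and $y_2$, and hence an algebraic function of $t$ of degree at most six.

On the other hand, let $K$ be any convex body of even dimension with smooth boundary whose section functions are algebraic on their supports. By Theorem \ref{semi} the boundary is semialgebraic. So for almost every $\xi$ the supporting hyperplane $\langle x,\xi\rangle=b$ touches it at a point of analyticity with positive curvature. By the Morse lemma, near $t=b$ the function $A_{K,\xi}$ is $(b-t)^{(n-1)/2}$ times an analytic function. Hence $-A_{K,\xi}$ is a conjugate of $A_{K,\xi}$, and the minimal polynomial of $A_{K,\xi}$ is even. If its degree is two for a non-null set of directions, then $K$ is an ellipsoid by Theorem \ref{main}. Below six, only degree four is left undecided.

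\smallskip
Question. Is there a smooth convex body of even dimension whose section functions are algebraic of degree four for almost every direction?

\begin{thebibliography}{ABKVY}

\bibitem[A1]{A1} M. Agranovsky, {\it On polynomially integrable domains in Euclidean spaces}, arXiv:1701.05551.

\bibitem[A2]{A2} M. Agranovsky, {\it Domains with algebraic X-ray transform}, Anal. Math. Phys. {\bf 12} (2022).

\bibitem[ABKVY]{ABKVY} M. Agranovsky, J. Boman, A. Koldobsky, V. Vassiliev and V. Yaskin, {\it Algebraically integrable bodies and related properties of the Radon transform}, arXiv:2212.07510.

\bibitem[AKRY]{AKRY} M. Agranovsky, A. Koldobsky, D. Ryabogin and V. Yaskin, {\it An analog of polynomially integrable bodies in even-dimensional spaces}, J. Math. Anal. Appl. {\bf 529} (2024).

\bibitem[Ar]{Ar} V. I. Arnold, {\it Arnold's problems}, Springer and Phasis, 2004.

\bibitem[Be]{Be} I. N. Bernstein, {\it The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. {\bf 6} (1972), 273--285.

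\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real algebraic geometry}, Springer, 1998.

\bibitem[Bo]{Bo} J. Boman, {\it A hypersurface containing the support of a Radon transform must be an ellipsoid. I: The symmetric case}, J. Geom. Anal. {\bf 31} (2021), 2726--2741.

\bibitem[Br]{Br} H. Brezis, {\it How to recognize constant functions. Connections with Sobolev spaces}, Russian Math. Surveys {\bf 57} (2002), 693--708.

\bibitem[Bu]{Bu} H. Busemann, {\it The geometry of geodesics}, Academic Press, 1955.

\bibitem[Gr]{Gr} A. Grothendieck, {\it On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES {\bf 29} (1966), 95--103.

\bibitem[H]{H} L. H\"ormander, {\it The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[KMY]{KMY} A. Koldobsky, A. Merkurjev and V. Yaskin, {\it On polynomially integrable convex bodies}, Adv. Math. {\bf 320} (2017), 876--886.

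\bibitem[N]{N} N. Nilsson, {\it Some growth and ramification properties of certain integrals on algebraic manifolds}, Ark. Mat. {\bf 5} (1965), 463--476.

\bibitem[Sch]{Sch} R. Schneider, {\it Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[Sh]{Sh} J. Shan, {\it Algebraically integrable smooth convex bodies}, arXiv:2610.19660.

\bibitem[V]{V} V. A. Vassiliev, {\it Newton's lemma XXVIII on integrable ovals in higher dimensions and reflection groups}, Bull. London Math. Soc. {\bf 47} (2015), 290--300.

\bibitem[Y]{Y} V. Yaskin, {\it An extension of polynomial integrability to dual quermassintegrals}, arXiv preprint, 2018.

\end{thebibliography}

\end{document}
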